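\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\tHy}{\widehat{\mathbb{H}}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\tE}{\widehat{E}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}

\title[Wreath products and gaps in local cohomology]{On the local cohomology of wreath products and gaps in the local cohomology of group cohomology rings}
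\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the bigraded local cohomology of the $\FF_p$ cohomology ring of $G\wr K$ from that of $G$, for $K$ a transitive permutation group of degree $p$. For the $p$-Sylow subgroups of $S_{p^n}$ this shows, at every prime, that local cohomology is nonzero in each degree from the depth to the dimension, always with top internal degree $-p^{n-1}$. Cameron had proved this for the top $p-3$ degrees.

We also answer Cameron's question of whether the local cohomology of a finite group can vanish in a degree between the depth and the dimension. It can: this happens for a $p$-group at every prime $p$, and in $p-3$ consecutive degrees for the symmetric groups $S_m$ with $m\ge p^2$ and $p\ge5$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The local cohomology modules $\HH^iH_G^*$ record how far the mod $p$ cohomology ring of a finite group $G$ is from being Cohen-Macaulay. The last nonzero one occurs at the Krull dimension, which Quillen \cite{Qui} identified with the $p$-rank of $G$. The first occurs at the depth, for which Duflot \cite{Duf} gave a lower bound. Symonds \cite{Sym} proved Benson's regularity conjecture, so $\HH^{i,j}H_G^*=0$ for $j>-i$. None of these results says which of the intermediate modules are nonzero.

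A natural test case is the $p$-Sylow subgroup $W(n)$ of $S_{p^n}$. Its cohomology has dimension $p^{n-1}$ and, by Carlson and Henn \cite{CH}, depth $n$. Using the Duflot filtration, Cameron \cite[Section 4.3]{Cam} described the local cohomology in the range $p^{n-1}-(p-3)<i\le p^{n-1}$ in terms of the Tate cohomology of $W(n-1)$. He deduced that in this range $\HH^iH^*_{W(n)}$ is nonzero and vanishes in internal degrees above $-p^{n-1}$. The range does not grow with $n$, and it is empty for $p\le 3$.

Call $i$ a \emph{gap} for $G$ if $\depth H_G^*<i<\dim H_G^*$ and $\HH^iH_G^*=0$. Cameron \cite[Section 1.1]{Cam} asked whether any finite group has a gap, and suggested that there might be none. In this paper we complete the computation for $W(n)$ and answer this question.

\subsection{Results}
We collect the dimensions of the local cohomology groups in the series
\[
\LL_G(x,t)=\sum_{i,j}\dim\big(\HH^{i,-j}H_G^*\big)\,x^it^j .
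\]
For example $\LL_{\ZZ/p}=xt/(1-t)$. Since $W(1)=\ZZ/p$ and $W(n+1)=W(n)\wr\ZZ/p$, the following formula determines $\HH^{i,j}H^*_{W(n)}$ for all $p$, $n$, $i$ and $j$.

\begin{Thm}[\ref{series}]
Let $G$ be a finite group of order divisible by $p$, and write $\LL_G=\sum_s\ell_s(t)x^s$. Then
\[
\LL_{G\wr\ZZ/p}=\frac{\LL_G(x,t)^p-\LL_G(x^p,t^p)}{p}
+\sum_s\ell_s(t^p)\Big(\frac{x^{s+1}}{1-t}+\sum_{i=s+2}^{ps}x^i\Big).
\]
\end{Thm}

It follows that both Cameron's nonvanishing theorem and his vanishing theorem hold in the whole range, and that the latter is sharp everywhere.

\begin{Thm}[\ref{sylow}]
For every prime $p$ and every $n\ge1$, $\HH^iH^*_{W(n)}\neq0$ if and only if $n\le i\le p^{n-1}$. For each such $i$, the largest $j$ with $\HH^{i,j}H^*_{W(n)}\ne0$ is $-p^{n-1}$.
\end{Thm}

Besides \cite{Cam} and \cite{CH}, the closest earlier work is that of Benson \cite{Ben}, who showed that the regularity conjecture passes from $G$ to $G\wr\ZZ/p$. Our proof uses spectral sequences of the kind introduced by Ellingsrud and Skjelbred \cite{ES} to study the depth of modular invariant rings. The new point is that for $p$-th tensor powers the filtration on the abutment can be identified exactly.

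So $W(n)$ has no gaps. But our formula allows any transitive group of degree $p$ in place of $\ZZ/p$, and with $S_p$ it produces arbitrarily long runs of gaps as $p$ grows.

\begin{Thm}[\ref{symmetric}]
Let $p\ge5$ and $m\ge p^2$. Then the $p-3$ integers following $\depth H^*_{S_m}$ are gaps for $S_m$. In particular $\HH^iH^*_{S_{p^2}}\neq0$ only for $i=2$ and $i=p$.
\end{Thm}

These gaps come from the vanishing of some Tate cohomology groups of $S_p$. Nothing of this kind happens for $p\le3$ or for $p$-groups, so one could still hope that there are no gaps in those cases. A different construction shows that there are.

\begin{Thm}[\ref{pgroups}]
For every prime $p$ there is a finite $p$-group with a gap. For $p=2$ there is one of order $2^{10}$ with depth $5$, dimension $8$ and $\HH^6=0$. For $p$ odd there is one of order $p^{4p-2}$ with depth $4$, dimension $4p-4$ and $\HH^5=0$.
\end{Thm}

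Our wreath product formula is a statement about graded vector spaces, and it does not give the module structure. We also leave open whether runs of consecutive gaps can be arbitrarily long when $p$ is fixed, or for $p$-groups.

\subsection{Outline}
Section \ref{algebra} is purely algebraic, and concerns the $p$-th tensor power of a module over a polynomial ring. Section \ref{wreath} applies it to wreath products, to $W(n)$, and to symmetric groups. Section \ref{gaps}, which is independent of these two sections, constructs the $p$-groups with gaps.

\subsection{Notation and conventions}\label{notation}
Fix a prime $p$ and let $k=\FF_p$. We write $H_G^*$ for $H^*(G,k)$, $\tH$ for Tate cohomology, and $\Omega$ for the syzygy functor on modules over a group algebra. A $p$-torus is an elementary abelian $p$-group. The suspension $\Sigma^j$ raises degrees by $j$. Local cohomology $\HH^i$ is taken at the ideal of positive degree elements, and $\HH^{i,j}$ is its part of internal degree $j$. Put
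\[
\Delta(G)=\{i:\HH^iH_G^*\ne0\}.
\]

We use without comment the \v Cech complex, the independence theorem, the K\"unneth theorem and local duality; see \cite{BS}. In particular $\HH^{i,j}$ of a finitely generated module is finite dimensional, and $\Delta(G\times G')=\Delta(G)+\Delta(G')$. We also use the following facts.
\begin{enumerate}
\item[(a)] The largest element of $\Delta(G)$ is the $p$-rank of $G$. The rank of any maximal $p$-torus of $G$ is the dimension of a minimal prime \cite{Qui}, and so lies in $\Delta(G)$.
\item[(b)] If $p$ divides $|G|$, then $0\notin\Delta(G)$ \cite{Duf}.
\item[(c)] If $G'<G$ has index prime to $p$, then $\Delta(G)\subset\Delta(G')$, because transfer makes $H_G^*$ an $H_G^*$-module summand of $H^*_{G'}$.
\item[(d)] For $K<S_p$, Nakaoka's theorem gives an isomorphism of graded rings $H^*_{G\wr K}\cong H^*(K,(H_G^*)^{\otimes p})$ \cite[Theorem 5.3.1]{Eve}.
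\end{enumerate}

\section{The local cohomology of $p$-th tensor powers}\label{algebra}

In this section $P=k[z_1,\dots,z_r]$ has generators in positive even degrees, $M$ is a finitely generated graded $P$-module, and $L^{s,q}=\HH^{s,q}M$. We fix a transitive subgroup $K<S_p$ with $p$-Sylow subgroup $C\cong\ZZ/p$.

\subsection{Preliminary definitions}
The group $K$ acts on $M^{\otimes p}$ with the usual signs. It also acts on $L^{\otimes p}$, where interchanging elements of bidegrees $(s,q)$ and $(s',q')$ introduces the sign $(-1)^{ss'+qq'}$. Let $\epsilon$ be the sign representation, and write $\tH^j_q=\tH^j(K,\epsilon^{\otimes q})$.

\begin{lemma}\label{tate}
We have $\tH^j_q\cong\tH^{j-(p-1)}_{q+1}$. If $K=\ZZ/p$, each $\tH^j_q$ is one dimensional. If $K=S_p$, then $\tH^j_q=0$ for $1\le j\le p-3$.
\end{lemma}
\begin{proof}
This is clear for $p=2$. For $p$ odd, $\tH^j_q$ is the space of invariants of $N_K(C)/C<\FF_p^\times$ on $\tH^j(C,k)\otimes\epsilon^{\otimes q}$. An element $a\in\FF_p^\times$ acts by $a^{-l}$ on the lines $\tH^{2l-1}(C,k)$ and $\tH^{2l}(C,k)$, and by $a^{(p-1)/2}$ on $\epsilon$. All three statements follow.
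\end{proof}

\begin{Def}\label{pieces}
Let $\Phi^{s,j}=\bigoplus_qL^{s,q}\otimes\tH^j_q$, graded by placing the $q$-th summand in degree $pq$. Let $N^i$ be the image of the norm $\sum_{g\in K}g$ on the part of $L^{\otimes p}$ of cohomological degree $i$, with its internal grading.
\end{Def}

Both spaces are finite dimensional in each degree. All dimension counts below are made one internal degree at a time.

Let $A=(P^{\otimes p})^{S_p}$, and let $\check C_A$ be the \v Cech complex of $A$ on a finite set of homogeneous generators of $A_+$. Then $X(M)=\check C_A\otimes_AM^{\otimes p}$ is a bounded complex of $kK$-modules. Denote the hypercohomology and Tate hypercohomology of $K$ with coefficients in $X(M)$ by $\Hy^*$ and $\tHy^*$. Filtering by \v Cech degree gives finite descending filtrations $F^s$ on these groups, and spectral sequences
\begin{align*}
E_2^{s,j}&=\HH^s\big(H^j(K,M^{\otimes p})\big)\Rightarrow\Hy^{s+j},\\
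\tE_2^{s,j}&=\HH^s\big(\tH^j(K,M^{\otimes p})\big)\Rightarrow\tHy^{s+j},
\end{align*}
where local cohomology is taken over $A$. They are natural in $M$, and there is a map $E\to\tE$ which is an isomorphism on $E_2^{s,j}$ for $j\ge1$.

\subsection{The Tate spectral sequence}

\begin{lemma}\label{e2}
We have $\tE_2^{s,j}\cong\Phi^{s,j}$.
\end{lemma}
\begin{proof}
We use Steenrod's observation that $m\mapsto m^{\otimes p}$ is additive in Tate cohomology. Choose a homogeneous basis $\{m_a\}$ of $M$. Then $M^{\otimes p}$ is the direct sum of the lines $km_a^{\otimes p}\cong\epsilon^{\otimes|m_a|}$ and a $kK$-module which is free over $kC$, hence projective. An element $m=\sum c_am_a$ of degree $q$ defines a map $\epsilon^{\otimes q}\to M^{\otimes p}$ by $1\mapsto m^{\otimes p}$, whose component on the $a$-th line is $c_a^p=c_a$. So these maps induce an isomorphism
\[
\bigoplus_qM^q\otimes\tH^j_q\cong\tH^j(K,M^{\otimes p}),
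\]
under which multiplication by $z_b$ corresponds to multiplication by $z_b^{\otimes p}\in A$. In particular the right side is finitely generated over $k[z_1^{\otimes p},\dots,z_r^{\otimes p}]$, and we may compute its local cohomology over this subring. The $z_b$ preserve the parity of $q$, so the result is $\Phi^{s,j}$.
\end{proof}

To describe the abutment together with its filtration, we need well chosen representatives for local cohomology classes.

\begin{lemma}\label{representatives}
Let $\xi\in\HH^sM$ be nonzero and homogeneous. There is a finitely generated graded $P$-module $Q$ with $\HH^iQ=0$ for $i<s$, and a map $Q\to M$ such that $\xi$ is in the image of $\HH^sQ$.
\end{lemma}
\begin{proof}
For large $a$, $\xi$ comes from $\Ext^s_P(P/P_+^a,M)$. A cocycle representing this Ext class is a map $Q\to M$, where $Q$ is a suspension of the $s$-th syzygy of $P/P_+^a$. Then $\xi$ is the image of the element of $\HH^sQ$ represented by the identity of $Q$. Since $s\le r$, the $s$-th syzygy $Q$ has depth at least $s$.
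\end{proof}

Let $\check C(M)$ be the \v Cech complex of $M$ on $z_1,\dots,z_r$. Its $p$-th tensor power is the \v Cech complex of $M^{\otimes p}$ on the generators of $P^{\otimes p}$. As $P^{\otimes p}$ is finite over $A$, the augmentations give $K$-equivariant quasi-isomorphisms, natural in $M$,
\[
X(M)\longleftarrow\check C_A\otimes_A\check C(M)^{\otimes p}\longrightarrow\check C(M)^{\otimes p}.
\]
Choose a bihomogeneous basis of $L$. Represent each basis element $\xi$ by a cocycle of $\check C(M)$ which is the image of a cocycle of $\check C(Q)$, for a module $Q=Q_\xi$ as in Lemma \ref{representatives}. This gives a quasi-isomorphism $L\to\check C(M)$, where $L$ has zero differential, and hence an equivariant quasi-isomorphism $L^{\otimes p}\to\check C(M)^{\otimes p}$.

Now $L^{\otimes p}$ is the sum of a projective module and the lines $k\xi^{\otimes p}$. For $\xi\in L^{s,q}$, the line $k\xi^{\otimes p}$ contributes $\tH^{n-ps}_{q+s}$ to $\tHy^n$, and this is isomorphic to $\tH^{n-s}_q$ by Lemma \ref{tate}. Writing $T^n_s$ for the sum of the contributions from the basis of $L^s$, we have
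\begin{equation}\label{abutment}
\tHy^n=\bigoplus_sT^n_s,\qquad T^n_s\cong\Phi^{s,n-s}.
\end{equation}
The same decomposition of $L^{\otimes p}$ shows that
\begin{equation}\label{comparison}
\Hy^n\to\tHy^n\ \text{ has kernel }N^n\text{ and image }\bigoplus_{ps\le n}T^n_s.
\end{equation}

\begin{prop}\label{filtration}
The spectral sequence $\tE$ collapses at $\tE_2$, and $F^s\tHy^n=\bigoplus_{s'\ge s}T^n_{s'}$.
\end{prop}
\begin{proof}
By Lemma \ref{e2} and \eqref{abutment}, the $\tE_2$ page and the abutment have the same finite dimensions. So the spectral sequence collapses, and the two sides of the claimed equality have the same dimension. It remains to show that $T^n_s\subset F^s\tHy^n$.

The contribution of a basis element $\xi\in L^s$ lies in the image of $\tHy^n(K,X(Q_\xi))$. By Lemma \ref{e2}, the spectral sequence for $Q_\xi$ vanishes in the columns to the left of $s$, so all of $\tHy^n(K,X(Q_\xi))$ lies in $F^s$. Naturality finishes the proof.
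\end{proof}

\subsection{The local cohomology of the invariants}

\begin{prop}\label{invariants}
Suppose that $\HH^0M=0$. Then the map $E_2^{i,0}\to\tE_2^{i,0}$ is zero, and as graded vector spaces
\[
E_2^{i,0}=\HH^i\big((M^{\otimes p})^K\big)\cong N^i\oplus\bigoplus_{s:\ s+2\le i\le ps}\Phi^{s,i-s-1}.
\]
\end{prop}
\begin{proof}
Since $\tE$ has no differentials, induction on the page shows that in the rows $j\ge1$ the map $E\to\tE$ is injective and no nonzero differential arrives. It follows that $\Hy^n/F^n\to\tHy^n/F^n$ is injective.

We have $T^n_0=0$, and $s\ge1$ together with $ps\le n$ implies $s<n$. So by \eqref{comparison} and Proposition \ref{filtration}, the map $\Hy^n\to\tHy^n/F^n$ has kernel $N^n$ and cokernel $\bigoplus_{s<n<ps}T^n_s$.

The description of the kernel gives $E_\infty^{i,0}=F^i\Hy^i=N^i$, and this maps to zero in $\tHy^i$. Since $E_2^{i,0}\to\tE_2^{i,0}=\tE_\infty^{i,0}$ factors through $E_\infty^{i,0}$, it is zero.

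The dimension of the cokernel is $\sum_{j\ge1}(\dim E_2^{n-j,j}-\dim E_\infty^{n-j,j})$. This is the total rank of the differentials leaving total degree $n$. They all arrive in the bottom row, so this number equals $\dim E_2^{n+1,0}-\dim E_\infty^{n+1,0}$. Taking $n=i-1$ gives the formula.
\end{proof}

\section{Applications to wreath products}\label{wreath}

\subsection{The local cohomology of $H^*_{G\wr K}$}

\begin{thm}\label{main}
Let $G$ be a finite group of order divisible by $p$, and let $K<S_p$ be transitive. Define $N^i$ and $\Phi^{s,j}$ as in \ref{pieces} from $L=\HH^*H_G^*$. Then as graded vector spaces
\[
\HH^iH^*_{G\wr K}\cong N^i\ \oplus\bigoplus_{s:\ s+2\le i\le ps}\Phi^{s,i-s-1}\ \oplus\ \bigoplus_{j\le0}\Sigma^j\Phi^{i-1,j}.
\]
\end{thm}
\begin{proof}
We apply Section \ref{algebra} to $M=H_G^*$, with $P$ a Noether normalization. By \ref{notation}(b), $\HH^0M=0$. By \ref{notation}(d), we must compute the local cohomology of $R=H^*(K,M^{\otimes p})$.

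Choose $u\in H_K^{2(p-1)}$ restricting nontrivially to $C$. It is a unit in Tate cohomology, so $R$ is finite over $A[u]$ and $R[u^{-1}]=\tH^*(K,M^{\otimes p})$. Adjoining $u$ to the generators of $A_+$ gives a long exact sequence
\[
\cdots\to\HH^iR\to\HH^i_{A_+}R\to\HH^i_{A_+}\big(R[u^{-1}]\big)\to\HH^{i+1}R\to\cdots,
\]
whose middle map is $\bigoplus_{j\ge0}\Sigma^jE_2^{i,j}\to\bigoplus_{j\in\ZZ}\Sigma^j\tE_2^{i,j}$. This is an isomorphism for $j\ge1$, and it is zero for $j=0$ by Proposition \ref{invariants}. So there is an exact sequence
\[
0\to\bigoplus_{j\le0}\Sigma^j\tE_2^{i-1,j}\to\HH^iR\to E_2^{i,0}\to0,
\]
and the outer terms are given by Lemma \ref{e2} and Proposition \ref{invariants}.
\end{proof}

\begin{cor}\label{series}
For $G$ as above, with $\LL_G=\sum_s\ell_s(t)x^s$,
\[
\LL_{G\wr\ZZ/p}=\frac{\LL_G(x,t)^p-\LL_G(x^p,t^p)}{p}
+\sum_s\ell_s(t^p)\Big(\frac{x^{s+1}}{1-t}+\sum_{i=s+2}^{ps}x^i\Big).
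\]
\end{cor}
\begin{proof}
For $K=\ZZ/p$, the space $N^*$ has one basis element for each free orbit of $p$-tuples of basis elements of $L$. By Lemma \ref{tate}, each $\Phi^{s,j}$ has series $\ell_s(t^p)$.
\end{proof}

\subsection{All of the local cohomology modules of $H^*_{W(n)}$}

\begin{thm}\label{sylow}
For every prime $p$ and every $n\ge1$, we have $\Delta(W(n))=\{n,n+1,\dots,p^{n-1}\}$. For each $i$ in this set, the top nonzero degree of $\HH^iH^*_{W(n)}$ is $-p^{n-1}$.
\end{thm}
\begin{proof}
For $n=1$ this follows from $\LL_{\ZZ/p}=xt/(1-t)$. Assume it for $n$, put $r=p^{n-1}$, and apply Corollary \ref{series} to $G=W(n)$. Every term of the formula has nonnegative coefficients, is divisible by $t^{pr}$, and involves only powers $x^i$ with $n+1\le i\le pr$. For $n\le s\le r$, the $s$-th term of the sum contains $x^it^{pr}$ with positive coefficient whenever $s+1\le i\le ps$. These intervals cover all $i$ from $n+1$ to $pr$.
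\end{proof}

For $m=\sum_jc_jp^j$ with $0\le c_j<p$, put
\[
d(m)=\sum_jjc_j,\qquad r(m)=\lfloor m/p\rfloor=\sum_{j\ge1}c_jp^{j-1}.
\]
A $p$-Sylow subgroup of $S_m$ is $\prod_{j\ge1}W(j)^{c_j}$, so the K\"unneth theorem gives the following.

\begin{cor}
If $G$ is a $p$-Sylow subgroup of $S_m$, then $\HH^iH_G^*\ne0$ exactly when $d(m)\le i\le r(m)$, and each of these modules has top degree $-r(m)$.
\end{cor}

\begin{remark}
For $p=2$, Corollary \ref{series} gives $\Delta=\{3,4\}$ with top degrees $-4$ for $W(3)$, and $\Delta=\{4,5,6\}$ with top degrees $-6$ for $(\ZZ/2)^3\wr\ZZ/2$. This agrees with Green's machine computations \cite{Gre} for the groups numbered $928$ and $1578$ of order $128$.
\end{remark}

\subsection{Gaps for symmetric groups}

\begin{thm}\label{symmetric}
Let $p\ge5$ and $m\ge p^2$. Then $\depth H^*_{S_m}=d(m)$, and every $i$ with $d(m)<i<d(m)+p-2$ is a gap for $S_m$. In particular $\Delta(S_{p^2})=\{2,p\}$.
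\end{thm}
\begin{proof}
Say that $G$ has \emph{type $d$} if $\Delta(G)\subset\{d\}\cup[d+p-2,\infty)$. By \ref{notation}(c), $S_p$ has type $1$.

Suppose that $G$ has type $d\ge1$, and apply Theorem \ref{main} with $K=S_p$. The first summand vanishes unless $i\ge pd\ge d+p-1$. By Lemma \ref{tate}, a term of the second vanishes unless $i-s-1\ge p-2$, which again forces $i\ge d+p-1$. The third vanishes unless $i-1\in\Delta(G)$. So $G\wr S_p$ has type $d+1$.

Therefore the wreath product $V(j)$ of $j$ copies of $S_p$ has type $j$. Types add under direct products, and $\prod_{j\ge1}V(j)^{c_j}$ has index prime to $p$ in $S_m$. So $S_m$ has type $d(m)$ by \ref{notation}(c).

Let $E=\prod_{j\ge1}((\ZZ/p)^j)^{c_j}<S_m$, where each factor $(\ZZ/p)^j$ acts regularly on its own block of $p^j$ letters. The centralizer of $E$ is $E\times S_{c_0}$, so $E$ is a maximal $p$-torus. Thus $d(m)\in\Delta(S_m)$ by \ref{notation}(a), and $d(m)$ is the depth. Finally the dimension is $r(m)$, and $r(m)-d(m)=\sum_{j\ge1}c_j(p^{j-1}-j)\ge p-2$.
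\end{proof}

\begin{remark}
For $m<p^2$ the $p$-Sylow subgroup of $S_m$ is a $p$-torus, and $H^*_{S_m}$ is Cohen-Macaulay. So for $p\ge5$ the group $S_m$ has a gap if and only if $m\ge p^2$.
\end{remark}

\section{Gaps for $p$-groups}\label{gaps}

Our examples are semidirect products $B\rtimes W$, where $B$ is a $p$-torus and $W=(\ZZ/p)^2$. We first study the cohomology of $W$ with coefficients in a module, then with coefficients in an algebra, and finally we pass to $B\rtimes W$.

Throughout this section $J_1,\dots,J_m$, with $m\ge1$, are distinct subgroups of $W$ of order $p$. Let $P_W=k[u,v]\subset H_W^*$, where $u,v$ are the Bocksteins of a basis of $H^1_W$. An element of a $P_W$-module is called \emph{torsion} if it is killed by a power of the ideal $(u,v)$.

\subsection{The Tate cohomology of a $p$-torus of rank two}
The first lemma is a rank two case of the duality of Benson and Carlson \cite{BC} and Greenlees \cite{Grl}. We include a direct proof.

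\begin{lemma}\label{ranktwo}
Let $M$ be a finite dimensional $kW$-module, and let $T=\tH^*(W,M)$, regarded as a $P_W$-module.
\begin{enumerate}
\item $\HH^1T=0$.
\item $\{\theta\in T^n:u\theta=v\theta=0\}\cong\big(T/(u,v)T\big)^{n+3}$.
\item $\tH^{<0}(W,k)$ is a $P_W$-submodule of $\tH^*(W,k)$, and so consists of torsion classes.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M_a$ be the cone of $u^a:M\to\Omega^{-2a}M$ in the stable category, and let $T[u^a]$ be the kernel of $u^a$ on $T$. There are exact sequences
\[
0\to(T/u^aT)^{n+2a}\to\tH^n(W,M_a)\to T[u^a]^{n+1}\to0 .
\]
The class $v$ is represented by an extension $0\to k\to k[W/J]\to k[W/J]\to k\to0$, where $J$ has order $p$ and $u$ restricts to a unit of $\tH^*(J,k)$. So $\tH^*(J,M_a)=0$, and $v$ acts bijectively on $\tH^*(W,M_a)$.

By the snake lemma, $v^a$ is injective on $T/u^aT$ and surjective on $T[u^a]$. Thus the first Koszul cohomology of $(u^a,v^a)$ on $T$ vanishes, and the colimit over $a$ gives (1). For $a=1$, the connecting map of the snake lemma is the isomorphism in (2).

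For (3), let $\theta$ have degree $-1$ or $-2$. Then $v(u\theta)=u(v\theta)$ in the free $P_W$-module $H_W^*$, so $u\theta\in uH_W^*$. As $u\theta$ has degree less than $2$, it is zero. Likewise $v\theta=0$.
\end{proof}

\begin{Def}
A finite dimensional $kW$-module $M$ is \emph{admissible} if, for all $n\le0$, every class in $\tH^n(W,M)$ that restricts to zero on $J_1,\dots,J_m$ is torsion.
\end{Def}

Finite sums and summands of admissible modules are admissible. A module induced from some $J_i$, such as a free module, is admissible, because restriction to $J_i$ is injective by Shapiro's lemma. The modules $\Omega^jk$ with $j\ge0$ are admissible by Lemma \ref{ranktwo}(3), since restriction is injective on $\tH^0(W,k)$.

\begin{lemma}\label{detection}
If $M$ is admissible, then restriction induces an injection $\HH^1H^{>0}(W,M)\to\bigoplus_i\HH^1H^{>0}(J_i,M)$.
\end{lemma}
\begin{proof}
For $J=W$ or $J=J_i$, the quotient $\tH^{\le0}(J,M)$ of $\tH^*(J,M)$ by $H^{>0}(J,M)$ is a torsion $P_W$-module. So we have exact sequences, compatible with restriction,
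\[
\HH^0\tH^*(J,M)\to\tH^{\le0}(J,M)\to\HH^1H^{>0}(J,M)\to\HH^1\tH^*(J,M).
\]
For $J=W$ the last term is zero by Lemma \ref{ranktwo}(1). For $J=J_i$ both outer terms are zero, since $u$ or $v$ acts invertibly. The claim is now the definition of admissibility.
\end{proof}

We need admissible modules with a nonzero torsion class in positive degree. One is $\Omega^2k$, since $H^1(W,\Omega^2k)=\tH^{-1}(W,k)=k$. We will use this for $p=2$. For odd $p$ we use tensor products of relative syzygies. Put $U_i=k[W/J_i]/k$, and $U_I=\bigotimes_{i\in I}U_i$.

\begin{lemma}\label{four}
Let $p$ be odd and $m=4$. Then $U_I$ is admissible for every $I\subset\{1,2,3,4\}$. For $I=\{1,2,3,4\}$, there is a nonzero torsion class in $H^{>0}(W,U_I)$.
\end{lemma}
\begin{proof}
We may assume that $I$ is nonempty. Let $u_i\in P_W$ be the inflation of a generator of $H^2_{W/J_i}$. Let $\delta_i\in\Ext^1_{kW}(U_i,k)$ be the class of
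\begin{equation}\label{relative}
0\to k\to k[W/J_i]\to U_i\to0.
\end{equation}
The tensor product of the $\delta_i$ for $i\in I$ gives a $P_W$-linear map
\[
\delta:T=\tH^*(W,U_I)\to\tH^{*+|I|}(W,k).
\]

We first show that if $\delta\theta$ is torsion, then so is $\theta$. For any module $M$, the class $u_l$ kills $\tH^*(W,k[W/J_l]\otimes M)=\tH^*(J_l,M)$. So $\delta_l\otimes1_M$ induces an isomorphism on Tate cohomology after inverting $u_l$. Put $g_i=\prod_{l\ne i}u_l$. If $i\notin I$, then $\delta$ is an isomorphism after inverting $g_i$. If $i\in I$, then after inverting $g_i$ it is identified with the map $\tH^*(W,U_i)\to\tH^{*+1}(W,k)$ induced by $\delta_i$. The kernel of the latter is the cokernel of the restriction $\tH^*(W,k)\to\tH^*(J_i,k)$, which is concentrated in negative degrees and so is torsion. In both cases $\delta$ is injective after inverting $g_i$. Since $g_1,\dots,g_4$ generate $(u,v)^3$, the claim follows.

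Now let $\theta\in T^n$, with $n\le0$, restrict to zero on all the $J_i$, and take $i\in I$. Tensoring \eqref{relative} with $U_I$ shows that $\theta=(\delta_i\otimes1)\eta$ for some $\eta\in\tH^{n-1}(W,U_i\otimes U_I)$. So $\delta\theta$ is, up to sign, the image of $\eta$ under $(\delta_i\otimes\delta_i)\otimes\bigotimes_{l\in I-\{i\}}\delta_l$. The class $\delta_i\otimes\delta_i$ has degree two and is inflated from the cyclic group $W/J_i$, so it is divisible by $u_i$. Hence $\delta\theta$ is divisible by $u_i$.

By Lemma \ref{ranktwo}(3), $\tH^*(W,k)/\tH^{<0}(W,k)$ is the free $P_W$-module $H_W^*$. The image of $\delta\theta$ there is divisible by $\prod_{i\in I}u_i$, but has degree $n+|I|<2|I|$. So this image is zero, $\delta\theta$ is torsion, and $\theta$ is torsion. Thus $U_I$ is admissible.

Finally let $|I|=4$, and compose $\delta$ with the projection onto $H_W^*/\sqrt0=P_W$. The image is a homogeneous ideal. It is nonzero, because $\delta$ is an isomorphism after inverting $u_1u_2u_3u_4$. It lies in $(u_1u_2u_3u_4)$, because \eqref{relative} splits over $J_i$, so that every $\delta\theta$ restricts to zero on $J_i$. The minimal generators of this ideal therefore have degree at least $8$, and $T/(u,v)T$ is nonzero in some degree at least $4$. Lemma \ref{ranktwo}(2) gives a nonzero torsion class of degree at least $1$.
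\end{proof}

\subsection{A criterion for a gap}

\begin{prop}\label{criterion}
Put $J_0=1$. For $0\le i\le m$, let $A_i$ be a finitely generated connected graded commutative algebra with an action of $W/J_i$, which is free over $k[W/J_i]$ in all large degrees. Let $A=A_0\otimes\dots\otimes A_m$, and suppose that:
\begin{enumerate}
\item $\depth A\ge2$, and $\depth A_i\ge1$ for $i\ge1$;
\item every homogeneous component $A^q$ is admissible;
\item for some $q$, $H^{>0}(W,A^q)$ has a nonzero torsion class.
\end{enumerate}
Then $\HH^0H^*(W,A)\ne0$ and $\HH^1H^*(W,A)=0$.
\end{prop}
\begin{proof}
We work over the tensor product of $P_W$ with Noether normalizations of the $A_i^W$. Call a module $Z$ \emph{deep} if $\HH^0Z=\HH^1Z=0$. If $W$ acts linearly on a deep module $Z$, then $Z^W$ is deep, since $Z/Z^W$ embeds in $Z\oplus Z$. In particular $A^W$ is deep, so it suffices to prove the proposition with $H^{>0}(W,A)$ in place of $H^*(W,A)$.

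For $e$ large, let $Y_i=A_i^{>e}$ and $M_i=A_i/Y_i$, and put $M=\bigotimes_lM_l$ and $M^{(i)}=\bigotimes_{l\ne i}M_l$. The surjection $A\to M$ splits over $kW$. So $M$ is admissible, and if $Y$ is the kernel, we have an exact sequence
\begin{equation}\label{truncation}
0\to H^{>0}(W,Y)\to H^{>0}(W,A)\to H^{>0}(W,M)\to0 .
\end{equation}
As $M$ is finite dimensional, the local cohomology of $H^{>0}(W,M)$ and of $H^{>0}(J_i,M)$ can be computed over $P_W$. By (3), $\HH^0H^{>0}(W,M)\ne0$.

We claim that $H^{>0}(W,Y)$ is deep. The quotient maps $A\to A_i\otimes M^{(i)}$ induce a surjection $Y\to\bigoplus_{i\ge1}Y_i\otimes M^{(i)}$. Expand $A=\bigotimes_l(M_l\oplus Y_l)$ as a $kW$-module. The kernel of this surjection is the sum of the terms involving $Y_0$ or two different $Y_l$, and these terms are free over $kW$. So $H^{>0}(W,Y)=\bigoplus_{i\ge1}H^{>0}(W,Y_i\otimes M^{(i)})$. Since $Y_i$ is free over $k[W/J_i]$, the Lyndon-Hochschild-Serre spectral sequence for $J_i<W$ gives
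\[
H^{>0}(W,Y_i\otimes M^{(i)})\cong\big(Y_i\otimes H^{>0}(J_i,M^{(i)})\big)^{W/J_i}.
\]
Both tensor factors have $\HH^0=0$, the first by (1) and the second by periodicity. So their tensor product is deep, and the claim follows.

Thus the surjection in \eqref{truncation} is bijective on $\HH^0$ and injective on $\HH^1$. This shows that $\HH^0H^{>0}(W,A)\neq0$. With Lemma \ref{detection}, it also shows that
\[
\HH^1H^{>0}(W,A)\to\bigoplus_{i\ge1}\HH^1H^{>0}(J_i,M)
\]
is injective. But the $i$-th component factors through $\HH^1$ of
\[
H^{>0}(J_i,A_i\otimes M^{(i)})=A_i\otimes H^{>0}(J_i,M^{(i)}),
\]
and this module is deep, again by (1) and periodicity. So $\HH^1H^{>0}(W,A)=0$.
\end{proof}

\subsection{Construction of the groups}\label{construction}
Let $G=B\rtimes W$, where $B$ is the following $kW$-module:
\begin{align*}
B&=kW/k\ \oplus\ kW/k\ \oplus\ k[W/J_1] &&\text{for }p=2,\ m=1,\\
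B&=\bigoplus_{i=1}^4\ker\big(k[W/J_i]\to k\big) &&\text{for $p$ odd},\ m=4.
\end{align*}
There are enough subgroups $J_i$, since $W$ has $p+1$ subgroups of order $p$.

For each displayed summand $B'$ of $B$ we have $H^*_{B'}=\Lambda\otimes S$. If $p=2$, then $\Lambda=k$ and $S$ is the polynomial algebra on $H^1_{B'}$. If $p$ is odd, then $\Lambda$ is the exterior algebra on $H^1_{B'}$ and $S$ is the polynomial algebra on $\beta H^1_{B'}$. In each case we divide $S$ by a regular sequence of invariants, and describe the quotient $\bar S$. Subscripts denote polynomial degree.

\begin{enumerate}
\item[(i)] Let $p=2$ and $B'=kW/k$. Then $S=k[s,y_1,y_2]$ and $S_1\cong\Omega k$, where the $l$-th generator of $W$ sends $y_l$ to $y_l+s$ and fixes the other two variables. Divide by $y_1(y_1+s)$ and $y_2(y_2+s)$. For $n\ge2$, $\bar S_n$ has basis $s^n,s^{n-1}y_1,s^{n-1}y_2,s^{n-2}y_1y_2$, and it is free over $kW$ on the last of these.

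\item[(ii)] Let $p=2$ and $B'=k[W/J_1]$. Then $S=k[y_1,y_2]$, with $W/J_1$ interchanging the variables. Divide by $y_1y_2$. Then $\bar S_n$ is free over $k[W/J_1]$ for $n\ge1$.

\item[(iii)] Let $p$ be odd and $B'=\ker(k[W/J_i]\to k)$. Then $H^1_{B'}\cong U_i$ and $S=k[y_1,\dots,y_p]/(\sum_ay_a)$, with $W/J_i$ permuting the variables cyclically. Divide by $y_1\cdots y_p$. The ring $k[y_1,\dots,y_p]/(y_1\cdots y_p)$ is free over $k[W/J_i]$ in each positive degree, and $\sum_ay_a$ is a nonzerodivisor in it. Free modules are injective, so $\bar S_n$ is free over $k[W/J_i]$ for $n\ge2$.
\end{enumerate}

In case (iii), for $0<j<p$ the exact sequence
\[
0\to\Lambda^{j-1}U_i\to\Lambda^jk[W/J_i]\to\Lambda^jU_i\to0
\]
has middle term free over $k[W/J_i]$. So, over $W/J_i$, the module $\Lambda^jU_i$ is stably isomorphic to $\Omega^{-j}k$, which is $k$ or $U_i$. Therefore $\Lambda\otimes\bar S$ is a sum of copies of $k$, $U_i$ and $k[W/J_i]$. These decompositions are classical; see \cite{AF}.

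Let $D\subset(H_B^*)^W$ be the polynomial ring on all the invariants we divided by. It has $c=5$ generators for $p=2$, and $c=4$ generators for $p$ odd. Put $A=H_B^*/D_+H_B^*$. Each map $S\to\bar S$ has an equivariant section, since it is bijective in polynomial degrees $0$ and $1$, and in higher degrees its target is free for the quotient of $W$ that acts. The tensor product of these sections gives an isomorphism
\begin{equation}\label{splitting}
D\otimes A\cong H_B^*
\end{equation}
which is $D$-linear and $W$-equivariant.

\begin{prop}\label{e2gap}
The ring $H^*(W,H_B^*)$ has depth $c$, and $\HH^{c+1}H^*(W,H_B^*)=0$.
\end{prop}
\begin{proof}
We check the hypotheses of Proposition \ref{criterion}. For $p=2$, let $A_0$ be the tensor square of the ring $\bar S$ in (i), and let $A_1$ be the ring $\bar S$ in (ii). They are Cohen-Macaulay of dimensions $2$ and $1$, and $A_0$ is free over $kW$ in degrees at least $3$. As a $kW$-module, $A$ is the sum of $k$, two copies of $\Omega k$, one copy of $\Omega^2k$, and modules induced from $J_1$. So the hypotheses hold.

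For $p$ odd, let $A_0=k$, and let $A_i$ be the ring $\Lambda\otimes\bar S$ in (iii). It is Cohen-Macaulay of dimension $p-2\ge1$, and free over $k[W/J_i]$ in large degrees. As a $kW$-module, $A$ is a sum of modules $U_I$ and modules induced from the $J_i$, and $U_{\{1,2,3,4\}}$ occurs in degree $4$. So the hypotheses hold by Lemma \ref{four}.

Thus $H^*(W,A)$ has depth zero and $\HH^1H^*(W,A)=0$. By \eqref{splitting}, the generators of $D$ form a regular sequence in $H^*(W,H_B^*)$ with quotient $H^*(W,A)$. This gives the depth. If $\zeta$ is a nonzerodivisor of positive degree on $R$ and $\HH^i(R/\zeta R)=0$, then $\zeta$ is both injective and locally nilpotent on $\HH^{i+1}R$, so $\HH^{i+1}R=0$. Applying this $c$ times gives the vanishing.
\end{proof}

\subsection{From $H^*(W,H_B^*)$ to $H_G^*$}
The proof of the next lemma uses the method of Charlap and Vasquez \cite{CV}.

\begin{lemma}\label{collapse}
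The Lyndon-Hochschild-Serre spectral sequence $H^*(W,H_B^*)\Rightarrow H_G^*$ collapses at $E_2$.
\end{lemma}
\begin{proof}
For $X$ a finite dimensional $kW$-module, an equivariant map $X\to H^q_B$ is an element of $H^q(B,X^*)^W$. Call the map \emph{liftable} if it is restricted from $H^q(G,X^*)$. Liftable maps are closed under sums, precomposition and cup products.

It suffices to show that the identity of $X=H_B^q$ is liftable for all $q$. Indeed, it is then a permanent cycle in the spectral sequence with coefficients $X^*$. Pairing it with the bottom row $H^s(W,X)$ of the spectral sequence with coefficients $X$ shows that all of $E_2^{s,q}=H^s(W,H_B^q)$ consists of permanent cycles.

By inflation and cup products, we may treat each summand $B'$ separately, replacing $W$ by the quotient $W'$ that acts faithfully on $B'$. The following maps are liftable.
\begin{itemize}
\item Any map from a free $kW'$-module, by Shapiro's lemma.
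\item The inclusion of $H^1_{B'}$, because the projection $B'\rtimes W'\to B'$ is a crossed homomorphism.
\item For $p$ odd, the inclusion of $\beta H^1_{B'}$. Here $B'$ is the reduction mod $p$ of the augmentation ideal of $\ZZ W'$, and we apply the associated Bockstein to the previous class.
\item For $p$ odd, the inclusion of $\Lambda^j$. It factors through the product map from $(H^1_{B'})^{\otimes j}$, because $j<p$.
\item The inclusion of the line spanned by a generator of $D$. This generator is the product over the $W'$-orbit of a character $\chi$ of $B'$ (for $p=2$) or of its Bockstein (for $p$ odd). Extend $\chi$ to $B'\rtimes W'_\chi$ and induce to $B'\rtimes W'$. The top Stiefel-Whitney class, or the top Chern class, of this representation is a lift.
\end{itemize}
By (i)--(iii) and the splitting \eqref{splitting}, the identity of $H^q_{B'}$ is built from these maps by sums, precomposition and cup products.
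\end{proof}

\begin{thm}\label{pgroups}
Let $G$ be the $p$-group of \ref{construction}. If $p=2$, then $|G|=2^{10}$, $H_G^*$ has depth $5$ and dimension $8$, and $\HH^6H_G^*=0$. If $p$ is odd, then $|G|=p^{4p-2}$, $H_G^*$ has depth $4$ and dimension $4p-4$, and $\HH^5H_G^*=0$.
\end{thm}
\begin{proof}
For every subgroup $J<W$ of order $p$ we have $\dim B^J\le\dim B-2$. A $p$-torus of $G$ not contained in $B$ meets $B$ inside some $B^J$. So the $p$-rank of $G$ is $\dim B$, which is $8$ or $4p-4$.

Let $R=H_G^*$, with the filtration $F^s$ of the spectral sequence in Lemma \ref{collapse}, so that $\gr R=H^*(W,H_B^*)$. We carry Proposition \ref{e2gap} over to $R$ using the Rees algebra $\mathcal R=\bigoplus_{s\in\ZZ}F^sR\,t^{-s}\subset R[t^{\pm1}]$. We have $\mathcal R/t\mathcal R=\gr R$ and $\mathcal R/(t-1)\mathcal R=R$. Grade $\mathcal R$ by putting $F^sR^q\,t^{-s}$ in degree $2q-s$. This grading is nonnegative, and $t$ has degree one.

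Choose bihomogeneous elements of $\gr R$ of positive even total degree over which $\gr R$ is finite, and lift them to elements $z_a\in F^{s_a}R^{q_a}t^{-s_a}$, for $1\le a\le n$. Let $P$ be the polynomial ring on $z_1,\dots,z_n$. By Nakayama's lemma, $\mathcal R$ is a finitely generated graded $P[t]$-module. Put $\mathcal K^i=\Ext^{n-i}_{P[t]}(\mathcal R,P[t])$. Both $\tau=t$ and $\tau=t-1$ are nonzerodivisors on $\mathcal R$, so for each we have exact sequences
\[
0\to\mathcal K^i/\tau\mathcal K^i\to\Ext_P^{n-i}(\mathcal R/\tau\mathcal R,P)\to\ker\big(\tau:\mathcal K^{i-1}\to\mathcal K^{i-1}\big)\to0 .
\]
By local duality, the middle term vanishes exactly when $\HH^i(\mathcal R/\tau\mathcal R)$ does.

Take $\tau=t$. Proposition \ref{e2gap} and Nakayama's lemma show that $\mathcal K^i=0$ for $i<c$ and for $i=c+1$, that $\mathcal K^c\ne0$, and that $t$ is injective on $\mathcal K^c$.

Now take $\tau=t-1$. It is injective on every graded module, so $\HH^iR=0$ for $i<c$ and for $i=c+1$. Since $t$ is injective on $\mathcal K^c$, a nonzero homogeneous element of $\mathcal K^c$ is not divisible by $t-1$. So $\HH^cR\neq0$, and $R$ has depth $c$.
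\end{proof}

\end{document}
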